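# The sharp error term for congruences with intervals and arbitrary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J(H,\mathcal M)$ count the solutions of $xm\equiv yn \pmod p$ with $1\le x,y\le H$ and $m,n$ in a set $\mathcal M\subseteq\mathbb F_p^*$ of size $M$. For almost all primes $p$, all $M\le p^{1/3-\eta}$ and all $H<p$, we prove
$$0\le J(H,\mathcal M)-\frac{H^2M^2}{p-1}\le HM\exp\left((2\sqrt2+o(1))\sqrt{\frac{\log M\,\log\log\log M}{\log\log M}}\right).$$
The constant $2\sqrt2$ is best possible. For every prime and all $M\le p^{1/3}$ we obtain the error term $O(HM\exp((\log M)^{3/4}))$. Both results are unconditional. They improve a theorem of Banks and Shparlinski, and also the estimate known to follow from the Generalized Riemann Hypothesis.

## 1. Introduction

Let $p$ be an odd prime, let $1\le H<p$ be an integer, and let $\mathcal M\subseteq\mathbb F_p^*$ be nonempty. Unless stated otherwise, $M=|\mathcal M|$. Define $\Delta(H,\mathcal M)$ by
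$$J(H,\mathcal M)=\frac{H^2|\mathcal M|^2}{p-1}+H|\mathcal M|\,\Delta(H,\mathcal M).$$
Orthogonality of characters shows that $\Delta\ge0$.

### Previous results

Using ideas of Heath-Brown [10], Banks and Shparlinski [2] proved
$$
J(H,\mathcal M)\ll\begin{cases}
H^2M^2/p+HMp^{o(1)}, & H\ge p^{2/3},\\
H^2M^2/p+HM^{7/4}p^{-1/4+o(1)}+M^2, & H<p^{2/3},\ M\ge p^{1/3},\\
HMp^{o(1)}+M^2, & H<p^{2/3},\ M<p^{1/3}.
\end{cases}\tag{1.1}
$$
This is still the bound used by Garaev and Shparlinski [9]. For sets with $|\mathcal M\mathcal M|<10M$, Cilleruelo and Garaev [7], building on [5], proved $J\le HMp^{o(1)}$ when $M<p^{\nu/(2\nu+1)}$ and $H^\nu M<p$ for a fixed integer $\nu\ge1$.

The Generalized Riemann Hypothesis (GRH), through Littlewood's bound for $L$-functions and Perron's formula, gives
$$\Delta(H,\mathcal M)\le \exp\left(C\frac{\log p}{\log\log p}\right)\tag{1.2}$$
for all $H$ and $\mathcal M$. A proof of GRH has recently been announced; see [12]. We have not checked it, but we take (1.2), which supersedes (1.1), as the bound to beat.

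The analogous problem over the integers is that of Gál sums. Put
$$V(x)=\sqrt{\frac{\log x\,\log\log\log x}{\log\log x}}.$$
Sharpening work of Bondarenko and Seip [3, 4], de la Bretèche and Tenenbaum [6, Théorème 1.1] proved that, as $N\to\infty$,
$$\sup_{\mathcal N\subset\mathbb N,\ |\mathcal N|=N}\ \frac1N\sum_{m,n\in\mathcal N}\frac{\gcd(m,n)}{\sqrt{mn}}=e^{(2\sqrt2+o(1))V(N)}.\tag{1.3}$$
Together with [1, Theorem 5], as recalled in [6, §1.1], this gives
$$\sum_{m,n}g(m)g(n)\frac{\gcd(m,n)}{\sqrt{mn}}\le e^{(2\sqrt2+o(1))V(N)}\sum_n g(n)^2\tag{1.4}$$
for every real function $g$ supported on at most $N$ positive integers.

### New results

Our main result determines the true size of the factor $p^{o(1)}$.

**Theorem 1.** *Let $\varepsilon>0$, and let $M\ge M_0(\varepsilon)$ be an integer.*

*(a) There is a set $\mathcal Q(\varepsilon,M)$ of at most $M^{3+\varepsilon}$ primes, each less than $M^{\varepsilon\log\log M}$, with the following property. For every other prime $p$, every $H<p$ and every $\mathcal M\subseteq\mathbb F_p^*$ with $|\mathcal M|\le M$,*
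$$\Delta(H,\mathcal M)\le e^{(2\sqrt2+\varepsilon)V(M)}.$$

*(b) For every prime $p$ and every $H$ with $\exp((\log M)^{1/2+\varepsilon})\le H\le p/M$, some $\mathcal M\subseteq\mathbb F_p^*$ of size $M$ satisfies*
$$\Delta(H,\mathcal M)\ge e^{(2\sqrt2-\varepsilon)V(M)}.$$

**Corollary 2.** *Fix $0<\eta<1/3$ and $C\ge1$. There is a set $\mathcal E$ of primes, with $O(x^{1-\eta})$ elements up to $x$, such that*
$$\max_{|\mathcal M|=M}J(H,\mathcal M)=HM\,e^{(2\sqrt2+o(1))V(M)}\qquad(M\to\infty)$$
*uniformly for $\exp((\log M)^{1/2+\eta})\le H\le p/M$, in each of these cases:*

- *$p\notin\mathcal E$ and $M\le p^{1/3-\eta}$;*
- *$p$ is any prime and $M\le p^{C/\log\log p}$.*

The next result has no exceptional primes.

**Theorem 3.** *Fix $0<\mu<1/2$, and let $3\le M\le p^\mu$ and $H<p$. Assume one of the following:*

*(i) $M\le p^{1/3}$;*

*(ii) $M\le p^{\nu/(2\nu+1)}$ and $H^\nu M\le p$ for some integer $\nu\ge1$;*

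*(iii) GRH holds for the characters modulo $p$.*

*Then*
$$\Delta(H,\mathcal M)\le\exp\left(C_\mu\frac{(\log M)^{1/(2-2\mu)}}{\log\log M}\right).$$

Thus for $M\le p^{1/3}$ we turn (1.1) into an asymptotic formula, remove the term $M^2$, and replace $p^{o(1)}$ by $\exp((\log M)^{3/4})$. Case (ii) removes the small doubling hypothesis from the bound of [7]. Since $1/(2-2\mu)<1$, all three cases improve on (1.2).

GRH is used only in case (iii). For $M\ge p^{1/2}$ we do not improve on (1.2). Section 7 describes an obstacle to lowering the exponent in Theorem 3 for all primes.

### Method

Large prime factors of $x$ and $y$ are handled by a moment inequality for sums over primes (Section 3). It develops the device of taking powers and counting lattice points used in [2, 5, 7, 10].

Small prime factors are handled by a lifting lemma (Section 4). It shows that a certain random walk on a small subset of $\mathbb F_p^*$, when lifted to $\mathbb Q$, stays for a long time in a set of about $M^2$ rationals. This lets us apply (1.4).

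Throughout, $\ell$ denotes a prime and $\omega(n)$ is the number of distinct prime factors of $n$. A rational number prime to $p$ is identified with its residue where appropriate.

## 2. Reduction to a Dirichlet polynomial

A *test function of size $N$* is a function $f:\mathbb F_p^*\to[0,\infty)$ with $\sum f(x)^2=1$, supported on at most $N$ points. Given such an $f$, put $\phi(r)=\sum_x f(x)f(xr)$. Then
$$\phi\ge0,\qquad \sum_{r\in\mathbb F_p^*}\phi(r)=\Big(\sum_xf(x)\Big)^2\le N.\tag{2.1}$$

Let $\hat f(\chi)=\sum_x f(x)\chi(x)$, and give each character $\chi$ modulo $p$ the probability $|\hat f(\chi)|^2/(p-1)$. Write $\mathbb E$ for the expectation and $\|D\|_q=(\mathbb E|D|^q)^{1/q}$. Orthogonality gives $\mathbb E\chi(r)=\phi(r)$.

For $D=\sum c_n\chi(n)$ and $D'=\sum c'_n\chi(n)$, write $D\preceq D'$ if $|c_n|\le c_n'$ for all $n$. Since $\phi\ge0$,
$$D\preceq D'\quad\Longrightarrow\quad\|D\|_2\le\|D'\|_2.$$
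We use this without further comment. Put
$$S_H=\sum_{n\le H}\chi(n),\qquad T_X=\sum_{n\le X}\frac{\chi(n)}{\sqrt n}.$$
For $H<p$ we have
$$\|S_H\|_2^2=\sum_{\substack{a,b\le H\\ \gcd(a,b)=1}}\left\lfloor\frac H{\max(a,b)}\right\rfloor\phi(a/b).\tag{2.2}$$

**Lemma 4.** *For a test function of size $N$ and any $K\ge1$,*
$$\sum_{\substack{a,b\le K,\ p\nmid ab\\ \gcd(a,b)=1}}\phi(a/b)\le N\left(1+\frac{4K^2}p\right).$$

*Proof.* Two distinct fractions $a/b$, $a'/b'$ in the sum with the same residue satisfy $|ab'-a'b|\ge p$. Hence the numbers $a/(a+b)$ and $a'/(a'+b')$, which lie in $(0,1)$, differ by at least $p/(4K^2)$. So each residue occurs at most $1+4K^2/p$ times. Now use (2.1). ∎

**Lemma 5.** *Let $M\le p^\mu$ with $\mu<1/2$, let $f=M^{-1/2}1_{\mathcal M}$, and let $X=\min(H,M)$. Then $\Delta(H,\mathcal M)\ll_\mu\|T_X\|_2^2$.*

*Proof.* We have $J=M\|S_H\|_2^2$, and the principal character $\chi_0$ has probability $M/(p-1)$. Hence
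$$H\Delta=\|S_H1_{\chi\ne\chi_0}\|_2^2.$$

The terms of (2.2) with $\max(a,b)\le X$ contribute at most $H\|T_X\|_2^2$. By Lemma 4, those with $K<\max(a,b)\le2K$ contribute $O(HM/K+HMK/p)$. Summing over $K=2^jM<H$ with $j\ge0$, and using $\|T_X\|_2\ge1$, we get
$$\|S_H\|_2^2\ll H\|T_X\|_2^2+H^2M/p.\tag{2.3}$$
This proves the lemma if $HM\le p$.

Suppose that $HM>p$, so that $X=M$. For $\chi\ne\chi_0$, expansion in Gauss sums gives
$$|S_H|=p^{-1/2}\Big|\sum_{0<|h|<p/2}c_h\chi(h)\Big|,\qquad |c_h|\le\min(H,p/|h|),$$
with $c_h$ independent of $\chi$. Separate the two signs of $h$, split dyadically, and apply (2.3) with $K$ in place of $H$:
$$
\|S_H1_{\chi\ne\chi_0}\|_2\ll p^{-1/2}\sum_{K=2^j<p}\min(H,p/K)\Big(\sqrt K\,\|T_M\|_2+K\sqrt{M/p}\Big)\ll\sqrt H\,\|T_M\|_2+\sqrt M\log p.
$$
Finally, $M\log^2p\ll_\mu p/M<H$. ∎

## 3. Sums over primes

**Lemma 6.** *Let $2y\le z\le y^2$ with $y\ge 2$, and let $P=\sum\chi(\ell)\ell^{-1/2}$, summed over any set of primes $\ell\ne p$ in $(y,z]$. For a test function of size $N$ and any integer $\kappa\ge1$,*
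$$\|P\|_{2\kappa}^2\ll\kappa+\kappa^2N^{1/\kappa}\frac z{y^2}\left(1+\frac{z^2}{p^{1/\kappa}}\right),$$
*with an absolute implied constant.*

*Proof.* Put $\Lambda=\|P\|_{2\kappa}^2$, $\beta=\log(z/y)/\log y\in(0,1]$ and $t=\lceil\beta\kappa\rceil$. By Chebyshev's bound, the sum $\sigma$ of the reciprocals of our primes is $O(\beta)$. We have
$$\Lambda^\kappa=\sum_{\ell_1,\dots,\ell_\kappa,\ell_1',\dots,\ell_\kappa'}\frac{\phi(u/v)}{\sqrt{uv}},\qquad u=\ell_1\cdots\ell_\kappa,\quad v=\ell_1'\cdots\ell_\kappa'.$$
All terms are nonnegative. Let $j$ be the number of prime factors of $d=\gcd(u,v)$, counted with multiplicity.

If $j\ge t$, then $t$ of the $\ell_i$ can be matched with equal primes among the $\ell_i'$. By Hölder's inequality, these terms contribute at most
$$\binom\kappa t^2t!\,\sigma^t\,\mathbb E|P|^{2(\kappa-t)}\le\left(\frac{e\kappa^2\sigma}t\right)^t\Lambda^{\kappa-t}\le(c\kappa)^t\Lambda^{\kappa-t},$$
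where $c$ is absolute. We may assume that $\Lambda\ge2c\kappa$, and then this is at most $\Lambda^\kappa/2$.

If $j<t$, write $u=da$ and $v=db$. Then $a,b$ are coprime and lie in $[y^{\kappa-t+1},z^\kappa]$. Each pair $(u,v)$ arises from at most $\kappa!^2$ tuples, and for given $j$ the sum of $1/d$ is at most $\sigma^j$. Lemma 4 therefore gives
$$\tfrac12\Lambda^\kappa\le\kappa!^2(1+\sigma)^\kappa\,y^{-\kappa+t-1}N\left(1+4z^{2\kappa}/p\right).$$
Take $\kappa$-th roots and use $y^{(t-1)/\kappa}\le y^\beta=z/y$. ∎

For the rest of this section fix $0<\mu<1/2$, and allow implied constants to depend on $\mu$. Let $N\le p^\mu$ be sufficiently large in terms of $\mu$, and put
$$\theta=\frac1{2-2\mu},\qquad\delta=\frac{1-2\mu}6,\qquad L=\log N,\qquad Y=L^{1/\delta}.$$
For $1\le X\le N$ define the following sums over squarefree $n$:
$$D_1=\sum_{n\le X}^{\flat}\frac{2^{\omega(n)}\chi(n)}{\sqrt n},\qquad D_2=\sum_{\substack{n\le X\\ \ell\mid n\,\Rightarrow\,\ell>Y}}^{\flat}\frac{\chi(n)}{\sqrt n}.$$

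**Proposition 7.** *Assume one of the following:*

*(H1) $N^{2+1/\nu}\le p$ and $X^\nu N\le p$ for some integer $\nu\ge1$;*

*(H2) $N>p^{1/3}$ and GRH holds modulo $p$.*

*Then every test function of size $N$ satisfies*
$$\log\|D_1\|_2\ll\frac{L^\theta}{\log L},\qquad\log\|D_2\|_2\ll\sqrt{\frac L{\log L}}.$$

*Proof.* Cut three ranges of primes into blocks by consecutive intervals $(y,z]$, truncating the last block of each range:

- Type I: the range $(L^{2\theta},Y]$, with $z=2y$.
- Type II: the range $(Y,N^\delta]$, with $z=y^{1+\delta}$.
- Type III: the range $(N^\delta,X]$, with $z=2y$.

For each block let $P$ be the corresponding sum, as in Lemma 6. We shall choose an exponent $\kappa\ge1$ with
$$y^\kappa\ge N.\tag{3.1}$$
Let $\Sigma_1,\Sigma_2,\Sigma_3$ be the sums of $\|P\|_{2\kappa}$ over the blocks of each type.

*Types I and II.* Take $\kappa=\lfloor L/(2\mu\log z)\rfloor$, so that $z^{2\kappa}\le N^{1/\mu}\le p$. Since $z\le y^{1+\delta}\le N^{\delta(1+\delta)}$ and $2\mu=1-6\delta$, we have $\kappa\ge1/\delta$. Hence
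$$N^{1/\kappa}\le z^{2\mu+1/\kappa}\le y^{(1+\delta)(1-5\delta)}\le y,$$
which is (3.1). Lemma 6 gives
$$\|P\|_{2\kappa}^2\ll\kappa+\kappa^2z^{1+2\mu+1/\kappa}y^{-2}.$$

There are $O(\log L)$ blocks of Type I. For them, $\kappa\asymp L/\log L$ and $z^{1/\kappa}\ll1$, so
$$\|P\|_{2\kappa}\ll\sqrt L+y^{\mu-1/2}L/\log L.$$
As $1+\theta(2\mu-1)=\theta>1/2$, summing gives $\Sigma_1\ll L^\theta/\log L$.

For Type II we have $z^{1+2\mu+1/\kappa}\le y^{(1+\delta)(2-5\delta)}\le y^{2-3\delta}$ and $\kappa\ll L\le y^\delta$. Thus $\|P\|_{2\kappa}^2\ll\kappa\ll L/\log y$. The values of $\log y$ grow geometrically from $\log Y$, so $\Sigma_2\ll\sqrt{L/\log L}$.

*Type III under (H1).* Let $\kappa$ be the least integer satisfying (3.1). Then $\kappa\ll1$. If $\kappa\le\nu$, then $y^\kappa\le X^\nu\le p/N$. If $\kappa>\nu$, then
$$y^\kappa\le N^{\kappa/(\kappa-1)}\le N^{1+1/\nu}\le p/N.$$
So $N\le y^\kappa\le p/N$ in both cases, and Lemma 6 gives $\|P\|_{2\kappa}\ll1$.

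*Type III under (H2).* Take $\kappa=L/\log y$, which need not be an integer. For $\chi\ne\chi_0$, GRH gives $\sum_{\ell\le u}\chi(\ell)\log\ell\ll\sqrt u\log^2(pu)$; see [11, §13.1]. By partial summation, $|P|\ll\log^2p\ll L^2$. The principal character has $P\ll\sqrt y$, and its probability is at most $N/(p-1)\le1/N=y^{-\kappa}$. Hence $\|P\|_{2\kappa}\ll L^2$.

There are $O(L)$ blocks of Type III, so $\Sigma_3\ll L^3$ under either hypothesis.

*Combining the blocks.* Index the blocks by $i$. Suppose that a squarefree $n\le X$ has $k_i$ prime factors in block $i$. Then (3.1) gives
$$\sum_i\frac{k_i}{\kappa_i}\le\sum_i\frac{k_i\log y_i}L\le1.$$
For such a pattern $(k_i)$, Hölder's inequality yields
$$\Big\|\prod_iP_i^{k_i}\Big\|_2\le\prod_i\|P_i\|_{2\kappa_i}^{k_i}.$$
The sum of $\chi(n)/\sqrt n$ over squarefree $n$ with this pattern, and with no prime factor up to $L^{2\theta}$, is $\preceq\prod_iP_i^{k_i}/k_i!$. Also, $n$ has at most $1/\delta$ prime factors of Type III. Summing over patterns, and treating the primes up to $L^{2\theta}$ trivially, we obtain
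$$\|D_1\|_2\le e^{2\Sigma_1+2\Sigma_2}(1+2\Sigma_3)^{1/\delta}\prod_{\ell\le L^{2\theta}}\Big(1+\frac2{\sqrt\ell}\Big),\qquad\|D_2\|_2\le e^{\Sigma_2}(1+\Sigma_3)^{1/\delta}.$$
The result follows, since $\sum_{\ell\le u}\ell^{-1/2}\ll\sqrt u/\log u$. ∎

**Proof of Theorem 3.** Take $f=M^{-1/2}1_{\mathcal M}$, $N=M$ and $X=\min(H,M)$. If $M$ is bounded, so is $\|T_X\|_2$, and Lemma 5 suffices. Suppose that $M$ is large.

Case (i) gives (H1) with $\nu=1$, and case (ii) gives (H1). In case (iii), either (i) or (H2) holds. Writing each integer as a square times a squarefree number, we get
$$\|T_X\|_2\le\Big(\sum_{d\le X}\frac1d\Big)\|D_1\|_2\le(1+L)\|D_1\|_2.$$
Now apply Proposition 7 and Lemma 5. ∎

The next result shows that only short products of small primes matter. Put
$$k_0=\lfloor L^\theta\rfloor,\qquad Z=Y^{k_0}=N^{o(1)},\qquad P_0=\sum_{\ell\le Y}\frac{\chi(\ell)}{\sqrt\ell},\qquad G=\sum_{k=0}^{k_0}\frac{P_0^k}{k!}.$$
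Note that $1\preceq G\preceq T_Z$.

**Proposition 8.** *If $\mu\le1/3$, every test function of size $N/Z$ satisfies*
$$\|T_N\|_2\le\exp\Big(O\big(\sqrt{L/\log L}\big)\Big)\|G\|_2.$$

*Proof.* Take $X=N$. Then (H1) holds with $\nu=1$. Separating squarefree $n$ according to whether $\omega(n)>k_0$, we have
$$T_N\preceq\Big(\sum_{d\le N}\frac{\chi(d^2)}d\Big)\big(2^{-k_0}D_1+D_2G\big).$$
The first factor has modulus at most $1+L$. By Proposition 7, $2^{-k_0}\|D_1\|_2\le1\le\|G\|_2$ for large $N$.

Next, $G\hat f=\hat g$ for a function $g\ge0$ supported on at most $N$ points, and $\sum g(x)^2=\|G\|_2^2$ by Parseval's identity. Proposition 7 for the test function $g/\|G\|_2$ gives
$$\|D_2G\|_2\le\exp\Big(O\big(\sqrt{L/\log L}\big)\Big)\|G\|_2.\qquad∎$$

## 4. Lifting to the rationals

Let $\mathcal P$ be a finite set of primes other than $p$, and let $\Gamma\subset\mathbb Q_{>0}$ be the group they generate. A *step* is a number $s=\ell^{\pm1}$ with $\ell\in\mathcal P$, and its weight is $a_s=\ell^{-1/2}$.

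For a finite subset $\mathcal S$ of $\mathbb F_p^*$ or of $\Gamma$, consider the matrix
$$B(x,x')=\sum_{s:\ xs=x'}a_s\qquad(x,x'\in\mathcal S).$$
Let $\rho(\mathcal S)$ be its operator norm. The matrix is symmetric and nonnegative, so $\rho(\mathcal S)$ is an eigenvalue with a nonnegative unit eigenvector.

**Lemma 9.** *If $\mathcal W\subset\Gamma$ and $|\mathcal W|\le N$, then, uniformly as $N\to\infty$,*
$$\rho(\mathcal W)\le(2\sqrt2+o(1))V(N)+3\sum_{\ell\in\mathcal P}\frac1\ell.$$

*Proof.* We use the Poisson integral representation from [1]. After a dilation, $\mathcal W$ consists of integers. Let $g$ be the eigenvector just described. Then $|\hat g(z)|^2dz$ is a probability measure on the torus dual to $\Gamma$, whose coordinates we call $z_\ell$.

Put $x_\ell=2\ell^{-1/2}\operatorname{Re}z_\ell$. The mean of $\sum x_\ell$ is $\rho(\mathcal W)$. The left side of (1.4) is the mean of
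$$\prod_{\ell\in\mathcal P}\sum_{k\in\mathbb Z}\ell^{-|k|/2}z_\ell^k=\prod_{\ell\in\mathcal P}\frac{1-1/\ell}{1+1/\ell-x_\ell}\ge\exp\sum_{\ell\in\mathcal P}\Big(x_\ell-\frac3\ell\Big).$$
Here we used $1+u\le e^u$ and $1-1/\ell\ge e^{-2/\ell}$. Apply Jensen's inequality and (1.4). ∎

Now suppose that $\mathcal P\subset(y_0,Y]$, where $1\le y_0<Y<p$. Write $v_\ell$ for the $\ell$-adic valuation. For $R\ge1$ define
$$\tau(r)=\prod_{\ell\in\mathcal P}(\ell/y_0)^{|v_\ell(r)|/2},\qquad\mathcal B=\{r\in\Gamma:\tau(r)\le R\}.$$

**Lemma 10 (lifting).** *Let $\mathcal S\subseteq\mathbb F_p^*$ and $\rho=\rho(\mathcal S)$. For $x\in\mathcal S$ put $\mathcal W_x=\{r\in\mathcal B:xr\in\mathcal S\}$, and suppose that $|\mathcal W_x|\le N'$ for all $x\in\mathcal S$. If an integer $n\ge1$ satisfies*
$$n\le\rho\sqrt{y_0}/e\qquad\text{and}\qquad2nN'\sqrt Y\le R,$$
*then*
$$\rho\le(2N')^{1/n}\max_{x\in\mathcal S}\rho(\mathcal W_x).$$

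*Proof.* A *walk* of length $k$ from $x\in\mathcal S$ is a sequence of steps $s_1,\dots,s_k$ such that $xr_i\in\mathcal S$ for all $i$. Here $r_0=1$ and $r_i=s_1\cdots s_i$, the product being taken in $\Gamma$. The weight of the walk is $a_{s_1}\cdots a_{s_k}$. Let $w_k(x,r)$ be the total weight of the walks from $x$ with $r_k=r$.

*Step 1: an off-diagonal bound.* We claim that
$$w_k(x,r)\le\rho^k/\tau(r)\qquad(0\le k\le n).\tag{4.1}$$
We use exponential weights, as in Davies' method for heat kernels [8]. Fix $r$, and let $h$ be the number of primes with $v_\ell(r)\ne0$. Define a homomorphism $\psi:\Gamma\to\mathbb R_{>0}$ by
$$\psi(\ell)=\big(e\sqrt{\ell/y_0}\big)^{\operatorname{sgn}v_\ell(r)}.$$
Then $\psi(r)\ge e^h\tau(r)$.

Let $B_\psi$ be the matrix $B$ on $\mathcal S$ with $a_s$ replaced by $a_s\psi(s)$. Exactly $h$ steps have $\psi(s)>1$, and for these $a_s\psi(s)=e/\sqrt{y_0}$. So $B_\psi$ is entrywise at most $B$ plus $e/\sqrt{y_0}$ times a sum of $h$ partial permutation matrices. Hence $\|B_\psi\|\le\rho+eh/\sqrt{y_0}$.

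The number $\psi(r)w_k(x,r)$ is at most an entry of $B_\psi^k$. Therefore
$$e^h\tau(r)w_k(x,r)\le\rho^k\exp\Big(\frac{ekh}{\rho\sqrt{y_0}}\Big)\le\rho^ke^h,$$
which proves (4.1).

*Step 2: confinement.* Let $g\ge0$ be a unit vector with $Bg=\rho g$. The involution $(x,r)\mapsto(xr,1/r)$ preserves the set of pairs with $x\in\mathcal S$ and $r\in\mathcal W_x$. So the inequality $2uv\le u^2+v^2$ gives
$$\sum_{x\in\mathcal S}\sum_{r\in\mathcal W_x}g(x)g(xr)\le N'.\tag{4.2}$$

Give a walk of length $n$ from $x$ the probability $\rho^{-n}g(x)g(xr_n)$ times its weight. These probabilities sum to $\rho^{-n}\langle B^ng,g\rangle=1$. Summing over the last $n-k$ steps with $Bg=\rho g$, and then using (4.1), we find
$$\mathbb P(\text{the walk starts at }x\text{ and }r_k=r)=\rho^{-k}g(x)g(xr)w_k(x,r)\le\frac{g(x)g(xr)}{\tau(r)}.$$

One step multiplies $\tau$ by at most $\sqrt Y$. So if some $r_i$ lies outside $\mathcal B$, there is a $k<n$ with $r_k\in\mathcal B$ and $\tau(r_k)>R/\sqrt Y$. By (4.2), this has probability at most $nN'\sqrt Y/R\le1/2$.

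*Step 3: conclusion.* A walk from $x$ with all $r_i\in\mathcal B$ is a walk in $\mathcal W_x\subset\Gamma$ starting at $1$. The total weight of those ending at a given $r$ is an entry of the $n$-th power of the matrix attached to $\mathcal W_x$, so it is at most $\rho(\mathcal W_x)^n$. By Step 2 and (4.2),
$$\tfrac12\le\rho^{-n}N'\max_x\rho(\mathcal W_x)^n.\qquad∎$$

## 5. Proof of Theorem 1(a)

Fix $\gamma\in(0,1)$, small in terms of $\varepsilon$. Implied constants may depend on $\gamma$, and $M$ is large. Use the notation of Section 3 with $\mu=1/3$ and $N=M^{1+\gamma}$. Thus $L=\log N$, $Y=L^{18}$ and $k_0=\lfloor L^{3/4}\rfloor$.

In Section 4 take
$$y_0=L\log L,\qquad\mathcal P=\{\ell:K_0y_0<\ell\le Y\},\qquad R=N^{1+\gamma},$$
where $K_0\ge2$ is a constant, large in terms of $\gamma$.

**The set $\mathcal B$.** By Rankin's trick,
$$|\mathcal B|\le\sum_{r\in\Gamma}\Big(\frac R{\tau(r)}\Big)^{2+2\gamma}\le R^{2+2\gamma}\exp\Big(4\sum_{\ell>K_0y_0}(y_0/\ell)^{1+\gamma}\Big).$$
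By Chebyshev's bound, the last sum is $\ll K_0^{-\gamma}y_0/\log y_0\le K_0^{-\gamma}L$, with a constant independent of $K_0$. For large $K_0$ the exponential is therefore at most $N^\gamma$, and
$$|\mathcal B|\le N^{2+7\gamma}.$$

The function $\log u/\log(u/y_0)$ decreases for $u>y_0$. So a reduced fraction $a/b\in\mathcal B$ satisfies
$$\log(ab)\le\frac{2\log(K_0y_0)}{\log K_0}\log R\le\gamma L\log L,$$
again because $K_0$ is large.

**The exceptional primes.** Let $c(p)$ be the number of ordered pairs of distinct $a/b,\,a'/b'\in\mathcal B$ with $p\mid ab'-a'b$. Let $\mathcal Q$ consist of the primes $p<N^3$ and the primes with $c(p)>N$.

Each integer $ab'-a'b$ is nonzero and less than $N^{2\gamma\log L}$ in absolute value, so it has at most $L^2$ prime factors. Hence every prime in $\mathcal Q$ is less than $N^{2\gamma\log L}$, and
$$|\mathcal Q|\le N^3+L^2|\mathcal B|^2/N\le N^{3+15\gamma}.$$
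For small $\gamma$, the set $\mathcal Q$ thus obeys both bounds in the theorem. From now on let $p\notin\mathcal Q$.

**The spectral bound.** Let $\mathcal S\subseteq\mathbb F_p^*$ have at most $N$ elements. Let $m_\lambda$ be the number of elements of $\mathcal B$ with residue $\lambda$. Then $\sum m_\lambda(m_\lambda-1)=c(p)\le N$. By the Cauchy–Schwarz inequality,
$$|\mathcal W_x|\le N+\sum_{\lambda\in x^{-1}\mathcal S}\max(m_\lambda-1,0)\le N+\sqrt{Nc(p)}\le2N.$$

If $\rho(\mathcal S)\ge V(N)$, then Lemma 10 applies with $N'=2N$ and
$$n=\lfloor V(N)\sqrt{y_0}/e\rfloor=\lfloor L\sqrt{\log\log L}/e\rfloor.$$
Here $(4N)^{1/n}=1+o(1)$ and $\sum_{\ell\in\mathcal P}1/\ell\ll1$. So Lemma 9 gives
$$\rho(\mathcal S)\le(2\sqrt2+o(1))V(N).$$
This bound also holds, trivially, if $\rho(\mathcal S)<V(N)$.

Let $B_0$ be the matrix on $\mathcal S$ formed with all primes $\ell\le Y$, and let $\rho_0$ be its norm. The primes $\ell\le K_0y_0$ add at most
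$$2\sum_{\ell\le K_0y_0}\ell^{-1/2}\ll\sqrt{L/\log L}=o(V(N))$$
to the norm. Hence
$$\rho_0\le(2\sqrt2+o(1))V(N).\tag{5.1}$$

**Conclusion.** Let $|\mathcal M|\le M$ and $f=|\mathcal M|^{-1/2}1_{\mathcal M}$. Take
$$\mathcal S=\{ma/b:m\in\mathcal M,\ 1\le a,b\le Z\},$$
so that $|\mathcal S|\le MZ^2\le N$.

Any sequence of at most $k_0$ steps $\ell^{\pm1}$ with $\ell\le Y$, starting in $\mathcal M$, stays in $\mathcal S$. So for $k\le k_0$ the Fourier transform of $B_0^kf$ is $(P_0+\overline{P_0})^k\hat f$. Every term in the binomial expansion of $(P_0+\overline{P_0})^{2k}$ has nonnegative expectation. Therefore
$$\binom{2k}k\mathbb E|P_0|^{2k}\le\mathbb E(P_0+\overline{P_0})^{2k}\le\rho_0^{2k}.$$
Since $\binom{2k}k\ge4^k/(2k+1)$, it follows that $\|G\|_2\le\sqrt{2k_0+1}\,e^{\rho_0/2}$.

Lemma 5, Proposition 8 and (5.1) now give, for every $H<p$,
$$\Delta(H,\mathcal M)\ll\|T_N\|_2^2\le e^{(2\sqrt2+o(1))V(N)}.$$
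Finally, $V(N)\sim\sqrt{1+\gamma}\,V(M)$, and $\gamma$ is small in terms of $\varepsilon$. ∎

## 6. Proofs of Theorem 1(b) and Corollary 2

In this section $\mathcal L$ denotes a quantity $e^{(2\sqrt2+o(1))V(M)}$, not necessarily the same at each occurrence.

**An integer set.** By (1.3), there is a set $\mathcal N$ of $M$ positive integers such that $\phi_0(r)=|\mathcal N\cap r\mathcal N|/M$ satisfies
$$\sum_{\gcd(a,b)=1}\frac{\phi_0(a/b)}{\sqrt{ab}}\ge\mathcal L.$$
Since $\sum_r\phi_0(r)=M$, the terms with $ab>M^2$ contribute at most $1$.

Use Section 3 with $N=M^2$, and with $\mu\le1/3$ so small that $\theta<1/2+\varepsilon$. For large $M$ we then have $2Z\le\min(H,M)$. Work modulo an auxiliary prime larger than both $N^{1/\mu}$ and $N\max\mathcal N$, with test function $M^{-1/2}1_{\mathcal N}$. Then $\phi(a/b)=\phi_0(a/b)$ for $a,b\le N$, so $\|T_N\|_2^2\ge\mathcal L$.

Proposition 8 and $G\preceq T_Z$ give $\|T_Z\|_2^2\ge\mathcal L$. By dyadic decomposition, $\|S_K\|_2^2\ge K\mathcal L$ for some $K\le2Z$. For $m\le K\le H$ we have $\lfloor H/m\rfloor\ge\frac H{2K}\lfloor K/m\rfloor$. So (2.2) yields
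$$\sum_{a,b\le H}\phi_0(a/b)\ge H\mathcal L.\tag{6.1}$$

**Reduction modulo $p$.** We take square roots of multiplicities, as in [4, 6]. Let $\pi_p:\mathbb Q_{>0}\to\mathbb F_p^*$ be the homomorphism that sends $p$ to $1$ and every other prime to its residue. Put
$$u(x)=|\mathcal N\cap\pi_p^{-1}(x)|,\qquad f(x)=\sqrt{u(x)/M}.$$
For $a,b\le H$,
$$\phi_0(a/b)\le\frac1M\sum_x\min\{u(x),u(xa/b)\}\le\sum_xf(x)f(xa/b).$$
Hence, by (6.1),
$$\mathcal J(f):=\sum_{a,b\le H}\sum_xf(x)f(xa/b)\ge H\mathcal L.$$

The functional $\sqrt{\mathcal J}$ is a seminorm, and it is monotone on nonnegative functions. There are $O(\log M)$ nonempty sets $\mathcal M_j=\{x:2^j\le u(x)<2^{j+1}\}$. Since $2^j|\mathcal M_j|\le M$,
$$f\le\sqrt2\sum_j|\mathcal M_j|^{-1/2}1_{\mathcal M_j}.$$
So one of these sets, say $\mathcal M'$, satisfies $|\mathcal M'|\le M$ and $J(H,\mathcal M')\ge H|\mathcal M'|\mathcal L$.

**Adjusting the size.** Take the union of $s=\lfloor M/|\mathcal M'|\rfloor$ independent uniformly random dilates of $\mathcal M'$. A given pair $(m,n)$ lies in a single dilate with some probability $\beta\le|\mathcal M'|/(p-1)\le1/s$. It therefore lies in the union with probability at least $1-(1-\beta)^s\ge s\beta/2$.

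Now $J$ is invariant under dilation and is a sum of nonnegative weights over pairs. So some choice of the union has
$$J\ge\tfrac s2J(H,\mathcal M')\ge HM\mathcal L.$$
Enlarge it to a set $\mathcal M$ of size exactly $M$. As $HM/(p-1)\le2$, we get $\Delta(H,\mathcal M)\ge\mathcal L$. This proves Theorem 1(b). ∎

**Proof of Corollary 2.** In the stated range $H^2M^2/(p-1)\le2HM$, so it suffices to estimate $\Delta$. The lower bound is Theorem 1(b).

For the upper bound, choose $\varepsilon_j\to0$ so slowly that $2^j\ge M_0(\varepsilon_j)$ for all large $j$. Let $\mathcal E$ consist of the primes $p$ that lie in $\mathcal Q(\varepsilon_j,2^j)$ for some such $j$ with $2^j\le2p^{1/3-\eta}$. It has at most $x^{1-3\eta+o(1)}$ elements up to $x$. In the first case, apply Theorem 1(a) with the $j$ for which $M\le2^j<2M$.

In the second case $\log M\log\log M\le C\log p$. So $p\notin\mathcal Q(\varepsilon,M)$ whenever $\varepsilon\le1/C$ and $M\ge M_0(\varepsilon)$. ∎

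## 7. A remark on the exponent in Theorem 3

Fix $1<A<2$ and put $y=(\log p)^A$. Let $\mathcal M$ be the subgroup of $\mathbb F_p^*$ generated by the primes up to $y$. Take $k=\lfloor\pi(y)/(2\sqrt y)\rfloor$ and $H=\lfloor y^k\rfloor=p^{o(1)}$.

Then $\mathcal M$ contains at least $\binom{\pi(y)}k\ge(2\sqrt y)^k$ integers up to $H$. Hence
$$J(H,\mathcal M)\ge4^kHM,\qquad k=(\log p)^{A/2+o(1)}.$$
So a bound $\Delta\le\exp(O((\log M)^\theta))$, valid for all primes and all $M\le p^\mu$, forces this subgroup to have more than $p^\mu$ elements whenever $A>2\theta$ and $p$ is large.

Our exponent $\theta=1/(2-2\mu)$ gives $|\mathcal M|\ge p^{1-1/A-o(1)}$. This is exactly the bound obtained by counting the $y$-smooth integers below $p$. Any smaller exponent valid for every prime would improve that bound, and we know of no such improvement, even under GRH.
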